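# A short proof of the Sisto–Taylor theorem on largest projections of random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sisto and Taylor proved that the largest projection of an $n$-step random walk, in any projection system, has order $\log n$ with probability tending to $1$. We give a self-contained proof of about a page. A stopping time replaces their second moment argument, and a pigeonhole argument on three points replaces their distance formula estimate. The proof uses fewer hypotheses and gives the conclusion almost surely.

## 1. The theorem

Let $G$ be a finitely generated group with word metric $d_G$, acting transitively on a set $\mathcal S$. Fix $Y\in\mathcal S$. A *projection system* consists of a pseudometric $d_Z$ on $G$ for each $Z\in\mathcal S$ and a symmetric $G$-invariant relation $\pitchfork$ ("transverse") on $\mathcal S$. These must satisfy the following for some constants $L,B,s>0$.

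- **(P1)** $d_{gZ}(gx,gy)=d_Z(x,y)\le L\,d_G(x,y)$ for all $g,x,y\in G$ and $Z\in\mathcal S$.
- **(P2)** (Behrstock inequality.) If $aY\pitchfork bY$, then every $y\in G$ satisfies $d_{aY}(b,y)<B$ or $d_{bY}(a,y)<B$.
- **(P3)** Any $s$ distinct elements of $\mathcal S$ include a transverse pair.

This is [ST, Definition 2.1], written in terms of the distances $d_Z(x,y)$ between the projections of $x$ and $y$ to $Z$. The *largest projection* of $g\in G$ is
$$\|g\|=\sup_{Z\in\mathcal S}d_Z(1,g).$$
By (P1) it is finite, and
$$\|x^{-1}y\|=\sup_Z d_Z(x,y)\le\|x\|+\|y\|.\tag{1}$$

Let $\mu$ be a probability measure on $G$ with finite support $A$. Put $w_0=1$ and $w_n=a_1\cdots a_n$, where the $a_i$ are independent with law $\mu$. We assume:

- **(A1)** There are $h_1,h_2\in A$ such that every $Z\in\mathcal S$ is transverse to $h_1Y$ or to $h_2Y$.
- **(A2)** There are $x_1,x_2\in A$ such that $d_Y(x_1h,x_2h)\ge 2B$ for all $h\in G$.
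- **(A3)** There is $\delta>0$ such that, for every $k\ge1$, some product $u_k$ of $k$ elements of $A$ has $\|u_k\|>4\delta k$.

**Theorem.** *Under these assumptions there is a constant $C\ge1$ such that, almost surely,*
$$C^{-1}\log n\ \le\ \sup_{Z\in\mathcal S}d_Z(1,w_n)\ \le\ C\log n$$
*for all sufficiently large $n$. In particular, the probability that these inequalities hold at time $n$ tends to $1$.*

### Previous results

The last sentence of the Theorem is the main theorem of Sisto and Taylor [ST, Theorem 2.3], proved there for *admissible* measures. Admissibility consists of:

- (A1) and (A2);
- a stronger form of (A3), in which $u_kY=Y$ and $d_Y(1,u_k)\ge k/C_0$;
- the estimate $\mathbb P(w_nY\not\pitchfork Y)\le C_0e^{-n/C_0}$;
- all four of these conditions again for the reflected measure $g\mapsto\mu(g^{-1})$.

Our Theorem therefore contains theirs. The upper bound for mapping class groups was proved earlier by Sisto [S1]. Later work, such as [FSV], quotes the theorem from [ST], and I know of no other proof of it. Sisto and Taylor also apply their methods to systoles of random mapping tori. That application needs further arguments and is not treated here.

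### What is new

The main simplification is in the lower bound. Sisto and Taylor count the occurrences of a prescribed word whose projection is cancelled neither by the past nor by the future of the walk. These events are dependent. Their proof therefore estimates pair correlations, using the reflected walk and the transversality estimate, and then applies the second moment method [ST, §4].

We observe that the past needs no control: *if the past cancels a large projection, then the walk already had a large projection.* So we stop the walk the first time any projection is large, and follow that one projection afterwards. The correlation estimate, the second moment method, the reflected walk, the condition $u_kY=Y$ and the transversality estimate all disappear. In the examples, [ST] obtains the transversality estimate from the linear progress theorems of Maher and Maher–Tiozzo, so these are no longer needed either.

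For the upper bound, a direct count along the sample path replaces the distance formula inequality [ST, Proposition 5.1].

Several ideas are borrowed. The Lemma below follows the argument of [ST, §3], with the added remark that it controls all times at once. The union bound in §2.3 is that of [ST, Theorem 5.2]. The count preceding it is a reduced form of the disjoint-intervals argument in [ST, §5], credited there to Aougab, Taylor and Webb. The scheme of creating a logarithmic projection and then showing that it is unlikely to be undone also appears, under different hypotheses, in Goldsborough and Sisto's proof of linear progress for Markov chains [GS]. Section 2 uses no result from any of these papers.

## 2. The proof

Set
$$p=\min_{a\in A}\mu(a),\qquad D=\max_{a\in A}\|a\|,\qquad K=4B+3D,\qquad \theta=\frac1{1+p^2}.$$
One step of the walk has length at most $D$ in every $d_Z$. Since $d_Z(g,gw)=d_{g^{-1}Z}(1,w)$, an estimate that is uniform in $Z$ also applies to the walk restarted at a stopping time.

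### 2.1. A single projection

**Lemma.** *For all $Z\in\mathcal S$, all integers $n,j\ge0$ and all real $r\ge0$:*

(a) $\ \mathbb P\big(d_Z(1,w_n)\ge (j+1)K\big)\le\theta\ \mathbb P\big(d_Z(1,w_n)\ge jK\big)$;

(b) $\ \mathbb P\big(d_Z(1,w_t)\ge r\text{ for some }t\ge0\big)\le p^{-2}\,\theta^{\,r/K-2}$.

*Proof.* We first show that, for all $Z$ and all $m\ge0$,
$$\mathbb P\big(d_Z(1,w_m)<B+D\big)\ge p^2.\tag{2}$$
This is clear if $m\le1$. Otherwise write $Z=zY$ and condition on $h=a_3\cdots a_m$. By (A1), some $b\in\{h_1,h_2\}$ has $bY\pitchfork Z$. By (A2), the points $bx_1h$ and $bx_2h$ are at least $2B$ apart in $d_{bY}$. Hence one of them, say $bxh$, has $d_{bY}(z,bxh)\ge B$. Then (P2) gives $d_Z(b,bxh)<B$, so $d_Z(1,bxh)<B+D$. Since $(a_1,a_2)=(b,x)$ has conditional probability at least $p^2$, (2) follows.

Now put $f_j=\mathbb P(d_Z(1,w_n)\ge jK)$. Let $T$ be the first time at which $d_Z(1,w_T)\ge jK+B+D$. At that time $d_Z(1,w_T)<jK+B+2D$. Condition on the path up to a time $T\le n$. By (2), with probability at least $p^2$ we have $d_Z(w_T,w_n)<B+D$, and then $jK\le d_Z(1,w_n)<(j+1)K$. Therefore
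$$f_j-f_{j+1}\ \ge\ p^2\,\mathbb P(T\le n)\ \ge\ p^2\,\mathbb P\Big(\max_{t\le n}d_Z(1,w_t)\ge(j+1)K\Big)\ \ge\ p^2f_{j+1}.$$
The outer terms give (a), and so $f_j\le\theta^j$. The probability involving the maximum is thus at most $p^{-2}\theta^j$. For $r\ge K$, take $j=\lfloor r/K\rfloor-1$ and let $n\to\infty$ to get (b). For $r<K$, (b) is trivial. ∎

### 2.2. The lower bound

For $k\ge1$, let $T_k$ be the first time $t$ with $\|w_t\|>2\delta k$.

*A large projection appears early.* Cut the increments into consecutive blocks of length $k$. The blocks are independent, and each has product $u_k$ with probability at least $p^k$. If the $i$th block has product $u_k$, then (1) gives
$$\|w_{(i-1)k}\|+\|w_{ik}\|\ge\|u_k\|>4\delta k,$$
so $T_k\le ik$. Hence $\mathbb E\,T_k\le kp^{-k}$, and by Markov's inequality
$$\mathbb P\big(T_k>(2/p)^k\big)\le k2^{-k}.\tag{3}$$

*It persists.* Choose $Z_k$, as a function of $w_{T_k}$, so that $d_{Z_k}(1,w_{T_k})>2\delta k$. Part (b) of the Lemma, applied to the walk restarted at $T_k$, gives
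$$\mathbb P\big(d_{Z_k}(w_{T_k},w_n)\ge\delta k\text{ for some }n\ge T_k\big)\le p^{-2}\,\theta^{\,\delta k/K-2}.\tag{4}$$

Both bounds are summable in $k$. By Borel–Cantelli, almost surely neither event occurs once $k$ is large. For such $k$,
$$\|w_n\|\ge d_{Z_k}(1,w_n)>\delta k\qquad\text{for all }n\ge(2/p)^k.$$
Taking $k=\lfloor\log n/\log(2/p)\rfloor$ proves the lower bound.

### 2.3. The upper bound

*For every sample path, at most $sn$ elements $Z$ satisfy $d_Z(1,w_n)\ge K$.*

To see this, assign to each such $Z$ the first time $t\in\{1,\dots,n\}$ with $d_Z(1,w_t)\ge2B$. Then $d_Z(1,w_t)<2B+D$, so the three points $1,w_t,w_n$ are pairwise at least $2B$ apart in $d_Z$. Suppose that transverse elements $aY,bY$ are assigned the same $t$. Two of the three points satisfy the same alternative in (P2). Those two are less than $2B$ apart in $d_{aY}$ or in $d_{bY}$, a contradiction. By (P3), each $t$ is therefore assigned to fewer than $s$ elements, which proves the count.

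Part (a) of the Lemma and the count now give
$$\mathbb P\big(\|w_n\|>(j+1)K\big)\le\sum_Z\mathbb P\big(d_Z(1,w_n)\ge(j+1)K\big)\le\theta^j\sum_Z\mathbb P\big(d_Z(1,w_n)\ge K\big)\le sn\,\theta^j.$$
For $j=\lceil3\log n/\log(1/\theta)\rceil$ this is at most $s/n^2$. Borel–Cantelli gives the upper bound, and the Theorem is proved. ∎

## 3. The standard examples

This section is not part of the proof above. It records how the four families of [ST, Theorem 1.1] satisfy our hypotheses. The check follows [ST, §6] in outline, but now requires only deterministic geometry.

**Corollary.** *Suppose that a projection system satisfies:*

- **(E1)** *Some $f\in G$ fixes $Y$ and has $\tau(f):=\lim_k d_Y(1,f^k)/k>0$.*
- **(E2)** *Every subgroup of index at most $2$ contains an element $g$ such that each $Z$ is transverse to $Y$ or to $gY$.*

*Then the conclusion of the Theorem holds for every symmetric $\mu$ whose support is finite and generates $G$.*

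*Proof.* By (P1), $f$ is an isometry of $d_Y$. Hence $d_Y(h,f^kh)\ge k\tau(f)$ for all $h\in G$ and $k\ge1$. Replace $f$ by an even power with $\tau(f)\ge2B$. The sets $A^{2m}$ increase to a subgroup of index at most $2$, so some $A^{2m}$ contains $1$, $f$ and an element $g$ as in (E2). Then $\mu^{*2m}$ satisfies (A1)–(A3), with $(h_1,h_2)=(1,g)$, $(x_1,x_2)=(1,f)$ and $u_k=f^k$. This settles the times divisible by $2m$. The other times follow because one step changes $\|w_n\|$ by at most $D$. ∎

**Subsurfaces and free factors.** Let $Y$ be a proper essential subsurface, other than a pair of pants, of a closed oriented surface of genus at least $2$, and let $G$ be the mapping class group. Alternatively, let $Y$ be the conjugacy class of a proper free factor of $F_N$ of rank at least $2$, and let $G=\mathrm{Out}(F_N)$. There are finitely many orbits of such $Y$, so it suffices to treat $\mathcal S=GY$.

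Fix a marking $\lambda$ containing $\partial Y$, or a marked graph $\lambda$ with a subgraph representing $Y$. For $x\ne y$, let $d_Z(x,y)$ be the diameter of $\pi_Z(x\lambda)\cup\pi_Z(y\lambda)$ in the curve complex or factor complex of $Z$. Transverse means neither disjoint nor nested.

These projections are equivariant and coarsely Lipschitz [MM2, BF2], which gives (P1). For transverse $Z,Z'$ and any marking or marked graph $\eta$, the minimum of $d_Z(Z',\eta)$ and $d_{Z'}(Z,\eta)$ is uniformly bounded [Be, T]. This gives (P2), since $b\lambda$ and $bY$ have uniformly close projections to any $Z\pitchfork bY$. For (P3), the boundaries of pairwise non-transverse subsurfaces form a multicurve, which bounds only boundedly many subsurfaces. Distinct non-transverse factors of equal rank are disjoint, so they have distinct images in the finite group $H_1(F_N;\mathbb Z/2)$.

Pseudo-Anosov classes, Dehn twists and fully irreducible automorphisms have positive translation length on curve complexes, annular complexes and factor complexes respectively [MM1, MM2, BF1]. Such an element supported on $Y$ gives (E1). Non-transverse elements are a bounded distance apart in the ambient curve or factor complex. A high even power of a pseudo-Anosov or fully irreducible element therefore gives (E2).

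**Cosets.** Let $Y=H$ be an infinite quasiconvex subgroup of infinite index in a hyperbolic group. Alternatively, let $H$ be a proper peripheral subgroup of a relatively hyperbolic group, containing an undistorted element. Put $\mathcal S=G/H$ and choose closest point projections $\pi_Z$ equivariantly. Other choices change distances by a bounded amount. Since $H$ is undistorted, we may take $d_Z(x,y)=d_G(\pi_Zx,\pi_Zy)$.

In the quasiconvex case, call two cosets transverse if they are more than a large constant $R_0$ apart. In the peripheral case, call them transverse if they are distinct. There is a constant $R$ such that:

- $d_Z(x,y)\le R$ whenever $d_G(x,y)\le d_G(y,Z)$;
- $\operatorname{diam}\pi_Z(Z')\le R$ whenever $Z\pitchfork Z'$.

These facts are standard for quasiconvex sets in hyperbolic spaces, and are in [S2, §2] for peripheral cosets. The first, applied to adjacent vertices, gives (P1). For (P2), assume by symmetry that $d_G(y,bH)\le d_G(y,aH)$, and let $x\in bH$ be closest to $y$. Then $d_{aH}(b,y)\le d_{aH}(b,x)+d_{aH}(x,y)\le2R$. An undistorted element of $H$ gives (E1). In the quasiconvex case, any element of infinite order will do.

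In the peripheral case, (P3) holds with $s=2$. Also $H$ has infinite index, and any $g\notin H$ works in (E2).

In the quasiconvex case, (P3) is bounded packing: a family of cosets pairwise within distance $R_0$ has bounded size [HW]. If some coset is transverse to neither $H$ nor $gH$, then $g\in HFHFH$, where $F$ is the ball of radius $R_0$. By [Mi, Theorem 2], a subgroup contained in a finite union of products of cosets of $H$ is virtually conjugate into $H$. So $HFHFH$ contains no subgroup of finite index in $G$, and (E2) follows.
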